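\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Alb}{Alb}

\title[Embeddings of $GV$-subschemes]{An elementary proof of the Lombardi--Tirabassi theorem on embeddings of $GV$-subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lombardi and Tirabassi showed that a generating $GV$-subscheme of a principally polarized abelian variety lifts through no nontrivial isogeny, and that a non-generating one is a $GV$-subscheme of a principally polarized factor. We deduce their theorem from one elementary observation on sections of line bundles. The proof uses no Fourier--Mukai transform and works in every characteristic.
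\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$. A subvariety of dimension $d$ is of \emph{minimal class} when it represents $[\Theta]^{g-d}/(g-d)!$. For $A$ indecomposable and $1\le d\le g-2$, Debarre \cite{De} conjectured that the only such subvarieties, up to sign and translation, are the loci $W_d$ in Jacobians and the Fano surfaces of lines in intermediate Jacobians of cubic threefolds.

Pareschi and Popa \cite{PP} introduced a cohomological counterpart of this condition. A closed subscheme $X\subseteq A$ is a \emph{$GV$-subscheme} if
\[
\codim_{\widehat A}\{\alpha\in\widehat A\mid H^i(A,\cI_X(\Theta)\otimes\alpha)\neq0\}\ge i\qquad\text{for all } i>0.
\]
They proved that the geometrically nondegenerate ones are of minimal class, and conjectured that they obey the same classification. For the structure theory that followed, on indecomposable complex abelian varieties, see \cite{Sc,CMPS,HJ} and the recent preprint \cite{MP}, where a proof of their classification is announced. We use none of this theory.

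The purpose of this note is to give a short proof of the following theorem, established in characteristic zero in \cite{LT}. The meaning of ``generates'' is spelled out in \S\ref{ss:gen}.

\begin{thm}[Lombardi--Tirabassi]\label{main}
Let $\iota\colon X\hookrightarrow A$ be a reduced $GV$-subscheme of a principally polarized abelian variety $(A,\Theta)$.
\begin{enumerate}
\item Assume that $X$ generates $A$. If $\iota=\varphi\circ j$ for a morphism $j\colon X\to B$ and an isogeny $\varphi\colon B\to A$, then $\varphi$ is an isomorphism.
\item Assume that $\dim X>0$ and that $X$ generates an abelian subvariety $J\neq A$. Then $(A,\Theta)\simeq(J,\Theta_{|J})\times(C,\Theta_{|C})$ for an abelian subvariety $C$, and both factors are principally polarized. Moreover $X$, translated into $J$ if it does not already lie there, is a $GV$-subscheme of $(J,\Theta_{|J})$.
\end{enumerate}
\end{thm}

The original proof, which is the only direct one we know of, takes place on the dual abelian variety. It combines Mukai's inversion and duality theorems with the Pareschi--Popa criteria for $GV$ and $M$-regular sheaves. These produce a line bundle, the reflexive hull of a Fourier--Mukai transform, whose positivity is then analyzed. Part (2) also needs Poincar\'e reducibility and the decomposition theorem for theta divisors.

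We argue instead as follows. The case $i=1$ of the $GV$ condition says that a general translate of $\cO_A(\Theta)$ has at most one section on $X$. Suppose that $X$ maps to an abelian variety $B$ over $A$ and generates it. A ratio of two sections of the pulled-back line bundle on $B$ is then constant along a general translate of $X$. It is therefore invariant under $X-X$, and hence constant. So the pull-back has at most one section (Proposition \ref{key}). When $B\to A$ is an isogeny, this says that its degree is one. When $B=J$, it says that $\Theta_{|J}$ is principal, and the rest of (2) follows formally.

Several ingredients are borrowed. The bound on the sections on $X$ is the easy part of \cite[Lemma 3.3]{PP}. Reading off the degree of an isogeny from a count of sections is also the last step of \cite{LT}, carried out there for the dual isogeny. Passing from sections that fail to separate points to an invariance under translation is a classical device, familiar from the proof of Lefschetz's embedding theorem \cite[\S17]{Mu}. The splitting off of a principally polarized subvariety is classical too, and we include its proof.

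The final section revisits the application to cubic threefolds given in \cite{LT}.

\subsection*{Notation}
The ground field $K$ is algebraically closed, of any characteristic. Points are closed points, and $X$ is nonempty. For an abelian variety $A$ we write $\widehat A=\mathrm{Pic}^0(A)$, and $t_a$ for the translation by $a$. A line bundle $L$ defines the homomorphism $\phi_L\colon A\to\widehat A$, $a\mapsto t_a^*L\otimes L^{-1}$. The line bundles $\cO_A(\Theta)\otimes\alpha$ with $\alpha\in\widehat A$, which are the translates of $\cO_A(\Theta)$, are said to \emph{represent} $\Theta$.

\section{Background Material}

\subsection{Line bundles on abelian varieties}
Besides the semicontinuity theorem, we need two textbook facts.
\begin{itemize}
\item[(a)] \emph{Riemann--Roch and vanishing} \cite[\S16]{Mu}. If $L$ is ample on an abelian variety $A$ of dimension $g$, then $H^i(A,L)=0$ for $i>0$, $h^0(A,L)=(L^g)/g!>0$, and $\phi_L$ is an isogeny of degree $h^0(A,L)^2$. In particular $L$ defines a principal polarization exactly when $h^0(A,L)=1$, and in that case $h^0(B,\varphi^*L)=\deg\varphi$ for every isogeny $\varphi\colon B\to A$.
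\item[(b)] \emph{The seesaw theorem} \cite[\S5]{Mu}. A line bundle on a product $J\times C$ of abelian varieties which is trivial on every $J\times\{c\}$ is pulled back from $C$.
\end{itemize}

\subsection{$GV$-subschemes}
For a coherent sheaf $\cF$ on $A$, consider the closed sets
\[
V^i_A(\cF)=\{\alpha\in\widehat A\mid H^i(A,\cF\otimes\alpha)\neq0\}.
\]
Thus $X$ is a $GV$-subscheme when $\codim V^i_A(\cI_X\otimes L)\ge i$ for all $i>0$, where $L$ represents $\Theta$. Changing $L$, or translating $X$, only translates these sets and so does not affect the condition.

\begin{lem}\label{one}
If $X$ is a $GV$-subscheme of $(A,\Theta)$, then $h^0(X,L_{|X})\le1$ for a general $L$ representing $\Theta$, and $X$ is connected.
\end{lem}

\begin{proof}
For general $L$ we have $H^1(A,\cI_X\otimes L)=0$, so $H^0(X,L_{|X})$ is a quotient of the one-dimensional space $H^0(A,L)$. A general translate of $\Theta$ contains no connected component of $X$. Hence each connected component contributes a nonzero direct summand to $H^0(X,L_{|X})$, and there is only one of them.
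\end{proof}

\subsection{Generation}\label{ss:gen}
\begin{dfn}
Let $Y$ be a nonempty connected closed subset of an abelian variety. We denote by $\langle Y\rangle$ the closure of the subgroup generated by the differences $y-y'$ with $y,y'\in Y$, and we say that $Y$ \emph{generates} $\langle Y\rangle$.
\end{dfn}

Since $Y-Y$ is connected and contains $0$, the group $\langle Y\rangle$ is an abelian subvariety. It is the smallest one having a translate that contains $Y$.

\begin{rmk}
This definition covers the other usual ones. If $0\in Y$, then $\langle Y\rangle$ is the smallest abelian subvariety containing $Y$. If the points of $Y$ generate an abelian subvariety $J$ as an abstract group, then $J/\langle Y\rangle$ is both cyclic and divisible, so $\langle Y\rangle=J$. For Theorem \ref{main}(1) it would not be enough to ask that $X$ lie in no proper abelian subvariety: a nonzero point of an elliptic curve is a $GV$-subscheme with this property, and it lifts through every isogeny.
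\end{rmk}

\section{Proof of the main theorem}

Both parts of Theorem \ref{main} rest on the next statement.

\begin{prop}\label{key}
Let $j\colon X\to B$ be a morphism from a connected projective scheme to an abelian variety such that $j(X)$ generates $B$, and let $M$ be a line bundle on $B$. If $h^0(X,j^*M)\le1$, then $h^0(B,M)\le1$.
\end{prop}

\begin{proof}
Apply semicontinuity to the pull-back of $M$ under $X\times B\to B$, $(x,b)\mapsto j(x)+b$. It shows that
\[
U=\{b\in B\mid h^0(X,j^*t_b^*M)\le1\}
\]
is open. It contains $0$, so it is dense. Let $s,s'$ be nonzero sections of $M$. We must show that the rational function $f=s'/s$, which is regular on $W=\{s\neq0\}$, is constant.

Fix $x,y\in X$, and let $b$ lie in the dense open set $U\cap(W-j(x))\cap(W-j(y))$. The section $j^*t_b^*s$ is nonzero, so $j^*t_b^*s'=c\cdot j^*t_b^*s$ for some $c\in K$. Evaluating at $x$ and at $y$ gives
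\[
f(j(x)+b)=c=f(j(y)+b).
\]
Hence $f$ is invariant under translation by $j(x)-j(y)$.

The subgroup $G=\{b\in B\mid t_b^*f=f\}$ thus contains $j(X)-j(X)$, so it is dense in $B$. For $w\in W$, the function $f$ takes the single value $f(w)$ on the dense set $(w+G)\cap W$. Therefore $f$ is constant.
\end{proof}

\subsection{Case 1: $X$ generates $A$ (proof of Theorem \ref{main}(1))}
The closed subgroup $\varphi(\langle j(X)\rangle)$ contains $X-X$, so it is all of $A$. As $\dim B=\dim A$, it follows that $j(X)$ generates $B$. Choose $L$ as in Lemma \ref{one}. Since $j^*\varphi^*L=L_{|X}$, fact (a) and Proposition \ref{key} give
\[
\deg\varphi=h^0(B,\varphi^*L)\le1.
\]
So $\varphi$ is an isomorphism. \qed

\subsection{Case 2: $X$ generates a proper subvariety (proof of Theorem \ref{main}(2))}
After a translation, the reduced scheme $X$ is a closed subscheme of $J$. Choose $L$ as in Lemma \ref{one}. Proposition \ref{key}, applied to $X\hookrightarrow J$, gives $h^0(J,L_{|J})\le1$. By (a), the ample line bundle $L_{|J}$ defines a principal polarization.

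\smallskip
\emph{The splitting.} Let $u\colon J\hookrightarrow A$ be the inclusion and $\widehat u\colon\widehat A\to\widehat J$ the restriction map. The composition $\widehat u\circ\phi_L\circ u=\phi_{L_{|J}}$ is an isomorphism. Hence $\widehat u$ is surjective, and
\[
r=\phi_{L_{|J}}^{-1}\circ\widehat u\circ\phi_L\colon A\longrightarrow J
\]
is a homomorphism restricting to the identity on $J$. Put $C=\ker r$. Addition is then an isomorphism $J\times C\simeq A$, and in particular $C$ is an abelian variety. For $c\in C$, the equation $r(c)=0$ means that $(t_c^*L)_{|J}\simeq L_{|J}$. So (b) yields $L\simeq L_{|J}\boxtimes N$ for a line bundle $N$ on $C$, and restricting to $\{0\}\times C$ shows that $N\simeq L_{|C}$. This line bundle is ample, and it has exactly one section by the K\"unneth formula. This is the required decomposition.

\smallskip
\emph{The $GV$ property in $J$.} Let $i>0$ and $\alpha\in\widehat A$, and write $L_\alpha=L\otimes\alpha$. The outer terms of the exact sequence
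\[
H^i(J,L_{\alpha|J})\longrightarrow H^{i+1}(A,\cI_J\otimes L_\alpha)\longrightarrow H^{i+1}(A,L_\alpha)
\]
vanish by (a), so the middle one does too. The sequence $0\to\cI_J\to\cI_X\to\cI_{X/J}\to0$ therefore gives a surjection
\[
H^i(A,\cI_X\otimes L_\alpha)\longrightarrow H^i(J,\cI_{X/J}\otimes L_{\alpha|J}).
\]
Consequently
\[
\widehat u^{-1}\big(V^i_J(\cI_{X/J}\otimes L_{|J})\big)\subseteq V^i_A(\cI_X\otimes L).
\]
The right-hand side has codimension at least $i$, and inverse images under the surjective homomorphism $\widehat u$ preserve codimension. Hence $\codim V^i_J(\cI_{X/J}\otimes L_{|J})\ge i$. \qed

\begin{rmk}\label{weak}
Only the last paragraph uses the full $GV$ condition. Part (1) and the splitting in part (2) hold for every connected reduced $X$ such that $h^0(X,L_{|X})\le1$ for a single $L$ representing $\Theta$. Note also that $\varphi$ was not assumed to be separable.
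\end{rmk}

\section{An application}

Let $Y\subset\mathbf P^4$ be a smooth complex cubic threefold, and let $S$ be its Fano surface of lines, embedded in the intermediate Jacobian $J(Y)$ by the Abel--Jacobi map. Lombardi and Tirabassi \cite[\S4]{LT} use Theorem \ref{main} to recover the following result.

\begin{thm}[Clemens--Griffiths {\cite[Theorem 11.19]{CG}}]
The induced homomorphism $\pi\colon\Alb(S)\to J(Y)$ is an isomorphism.
\end{thm}

\begin{proof}
We follow \cite{LT} and start from the same two inputs. The first is the classical fact that $\pi$ is an isogeny (see the references in \cite[\S4]{LT}). The second is H\"oring's theorem that $S$ is a $GV$-subscheme of $J(Y)$ (\cite[Theorem 1.2]{Ho}, together with \cite[Lemma 3.3]{PP}). The image of $S$ generates $\Alb(S)$, so $S$ generates $J(Y)$. Its embedding factors through $\pi$, and Theorem \ref{main}(1) applies.
\end{proof}

By Remark \ref{weak}, all that is needed from H\"oring's theorem is that one translate of $\cO_{J(Y)}(\Theta)$ has at most one section on $S$.

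\end{document}
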